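\documentclass[pre, nofootinbib, floatfix, notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\begin{document}
\title{The exact Zeno limit in frequency estimation with arbitrary control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the exact constant in the Zeno limit of frequency estimation. For $N$ two-level atoms, total time $T$ and local non-Markovian Gaussian dephasing of strength $\gamma$, the maximal Fisher information is asymptotically $N^{3/2}T/(\gamma\sqrt{2e})$. For collective dephasing it is $NT/(\gamma\sqrt{2e})$. The maximum is over all initial states, ancillas, control operations and feedback within each experiment, and the environment may be classical or quantum. Both values are attained by the GHZ state without any control. For static noise the bound is exact for every $N$.
\end{abstract}
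\maketitle

\textbf{Introduction.} Entanglement can improve spectroscopy with $N$ atoms~\cite{Wineland}, but how much depends on the noise. For local Markovian dephasing the Fisher information collected in a total time $T$ grows only linearly with $N$~\cite{Huelga,Escher}. In~\cite{MBF,CHP} it was found that for non-Markovian dephasing, whose exponent starts as $\gamma(t)\approx\gamma^2t^2/2$, the GHZ state gives $N^{3/2}T/(\gamma\sqrt{2e})$. In~\cite{Zeno} this Zeno scaling was proved to be optimal, by means of the upper bound $N^{3/2}T/(2\gamma)$. The corresponding values for collective dephasing were $NT/(\gamma\sqrt{2e})$ and $NT/(2\gamma)$.

In~\cite{Smirne} the scaling was extended to phase-covariant noise and passive ancillas. The same gap between the constants remained, and it was left open whether ancillas used actively during the evolution can improve the precision. In~\cite{RPV} it was proved that collective open-loop control cannot improve the scaling under classical collective dephasing, while improvements by a constant factor were not excluded. The gap is a real question about the optimal strategy. For Markovian noise the analogous upper bound is the correct value and the GHZ state is suboptimal~\cite{Escher,Smirne}. Moreover, the GHZ state is optimal for phase estimation under sufficiently weak local dephasing~\cite{Cross}, but numerical optimisation shows that it is replaced by other states as dephasing grows~\cite{KCD}.

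Here we prove that the constant is $1/\sqrt{2e}$, for local and collective noise and for homogeneous spatial correlations in between. We allow arbitrary operations on the atoms and on noiseless ancillas during each experiment. For Gaussian dephasing this answers the question of~\cite{Smirne}: active schemes do not improve even the constant. The proof combines the variational bound of~\cite{FI,BE} with a positive semidefinite kernel which bounds all control sequences at once.\\

\textbf{Fisher information.} Let $H=\frac12\sum_{j=1}^N\sigma^z_j$. In the interaction picture with respect to the environment, the Hamiltonian is $\omega H+\frac12\sum_j\sigma_j^zB_j(\tau)$. The environment is Gaussian with zero mean and
\begin{equation}
\langle B_j(\tau)B_k(\tau')\rangle=\Gamma_{jk}\,r(\tau'-\tau),\qquad r(\tau)=\int e^{i\nu\tau}\,\mathrm{d}\mu(\nu).
\label{eq:corr}
\end{equation}
The normalised spectrum $\mu$ is a probability measure independent of $N$. It is symmetric for classical noise and need not be symmetric for a bosonic bath. The matrix $\Gamma$ is real and positive semidefinite, with equal row sums. We set
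\begin{equation}
\sigma^2:=N^{-2}\sum_{j,k}\Gamma_{jk}>0,\qquad s:=(N\sigma t)^2,\qquad \varepsilon(t):=\max_{0\le\tau\le t}|1-r(\tau)|.
\end{equation}
Local dephasing is $\Gamma_{jk}=\gamma^2\delta_{jk}$, so that $\sigma=\gamma/\sqrt N$. Collective dephasing is $\Gamma_{jk}=\gamma^2$, so that $\sigma=\gamma$. We call the noise static when $r\equiv1$. In all cases $\varepsilon(t)\to0$ as $t\to0$.

An experiment of duration $t$ starts with any state of the atoms and ancillas, independent of the environment. Any finite number of instantaneous unitaries is applied to the atoms and ancillas, and a POVM is measured at time $t$. Mixed states, intermediate measurements, feedback and error correction are included by enlarging the ancilla. Our bounds do not depend on the number of pulses, so they also hold for continuous control obtained as a limit of pulses. We denote by $F(t)$ the supremum of the quantum Fisher information~\cite{QFI} about $\omega$ over all such experiments.

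The outcome statistics depend on the environment only through Eq.~(\ref{eq:corr}). We may therefore take the environment to be the vacuum of the Fock space over $\mathbb C^N\otimes L^2(\mu)$, with
\begin{equation}
B_j(\tau)=a^\dagger(f_{j,\tau})+a(f_{j,\tau}),\qquad f_{j,\tau}=(\Gamma^{1/2}\mathbf e_j)\otimes e^{i\nu\tau},
\end{equation}
where $\mathbf e_j$ is the standard basis. The vector $\mathbf n=(1,\dots,1)/\sqrt N$ is an eigenvector of $\Gamma$ with eigenvalue $N\sigma^2$. Hence for real $u\in L^2(\mu)$ we have $\langle \mathbf n\otimes u,f_{j,\tau}\rangle=\sigma\int u\,e^{i\nu\tau}\mathrm d\mu$ for every $j$. Taking $u=1$ defines the collective mode $a$, and
\begin{equation}
B_j(\tau)=\sigma\left[r(\tau)a^\dagger+\overline{r(\tau)}\,a\right]+B_j'(\tau),
\label{eq:mode}
\end{equation}
where $B_j'$ acts on the remaining modes.

Let $\Psi$ be the initial pure state of the atoms, ancillas and environment. Let $U(\tau)$ be the propagator, including the pulses, and $U=U(t)$. Then $\partial_\omega U=-iUK$, where $K=\int_0^tH(\tau)\,\mathrm d\tau$ and $H(\tau)=U(\tau)^\dagger HU(\tau)$. For any Hermitian operator $h$ on the environment, the quantum Fisher information $F$ of the experiment obeys~\cite{FI,BE}
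\begin{equation}
F\le4\,\|(UK-hU)\Psi\|^2.
\label{eq:var}
\end{equation}
Indeed, $F=\sup_L(\partial_\omega\langle L\rangle)^2/\langle L^2\rangle$ over observables $L$ of the atoms and ancillas. Since $\langle LU\Psi,hU\Psi\rangle$ is real, $\partial_\omega\langle L\rangle=2\,\mathrm{Im}\langle LU\Psi,(UK-hU)\Psi\rangle$, and the Cauchy--Schwarz inequality gives Eq.~(\ref{eq:var}).

One choice of $h$ is a quadrature. Suppose that $\langle\xi,f_{j,\tau}\rangle=\rho(\tau)$ for all $j$, and put $P(\xi)=\frac i2[a^\dagger(\xi)-a(\xi)]$. Then $\|P(\xi)\Psi\|=\|\xi\|/2$, and the Heisenberg equation gives
\begin{equation}
K+U^\dagger P(\xi)U=P(\xi)+\int_0^t\left[1-\mathrm{Re}\,\rho(\tau)\right]H(\tau)\,\mathrm d\tau .
\label{eq:quad}
\end{equation}

\textbf{Example of the GHZ state.} Without control the GHZ state gives
\begin{equation}
F_{GHZ,t}=N^2t^2e^{-v(t)}\ge N^2t^2e^{-s},\qquad v(t):=N^2\sigma^2\int_0^t\!\!\int_0^t\mathrm{Re}\,r(\tau-\tau')\,\mathrm d\tau\,\mathrm d\tau'\le s,
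\label{eq:GHZ}
\end{equation}
with equality for static noise. Thus $F_{GHZ,t}/t\ge(N/\sigma)\sqrt s\,e^{-s}$. The right side has the maximum $N/(\sigma\sqrt{2e})$ at $s=\frac12$, that is at $t_*=(\sqrt2N\sigma)^{-1}$. The bound used in~\cite{Zeno} has $(1+s)^{-1}$ in place of $e^{-s}$, which is the origin of the constant $\frac12$.\\

\textbf{Bound for a single experiment.} Let us define
\begin{equation}
J(s):=\begin{cases}
e^{-s}, & 0<s\le\frac58,\\[2pt]
e^{-s}+\left(1-(2s)^{-1/2}\right)^2(1-e^{-s}), & \frac58<s\le1,\\[2pt]
\left(s-1+1/J(1)\right)^{-1}, & s>1.
\end{cases}
\label{eq:J}
\end{equation}
We prove that for all $N$, $t$ and $\mu$
\begin{equation}
\sqrt{F(t)}\le Nt\left[\sqrt{J(s)}+4(1+s)\,\varepsilon(t)\right].
\label{eq:single}
\end{equation}
We first consider the reference dynamics $U_0$, $K_0$, in which $r(\tau)$ in the collective term of Eq.~(\ref{eq:mode}) is replaced by $1$. The collective mode then couples through $\sigma HX$, where $X=a+a^\dagger$. All other modes keep their dynamics and are counted among the ancillas.

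Let us start with \textbf{$\boldsymbol{s\le1}$}. We put $q=s/4$, $c=e^{-2q}$ and $g(u)=e^{-qu^2/2}$. The coherent states $\alpha_x=e^{-i\sqrt q\,xX}|0\rangle$ have overlaps $\langle\alpha_x,\alpha_y\rangle=g(x-y)$. As in~\cite{vanDam}, we expand the evolution between consecutive pulses in the eigenspaces of $H$. This gives finite sums
\begin{equation}
U_0\Psi=\sum_x\psi_x\otimes\alpha_x,\qquad U_0K_0\Psi=\frac{Nt}2\sum_xx\,\psi_x\otimes\alpha_x .
\end{equation}
Here $x\in[-1,1]$ is the time average of the eigenvalues of $2H/N$ along a path, and $\psi_x$ is a vector of the atoms and ancillas. If $X$ is replaced by a real number, the evolution is still unitary. Therefore $\|\sum_xe^{-i\theta x}\psi_x\|=1$ for all real $\theta$. Comparing Fourier coefficients, $\sum_{x-y=u}\langle\psi_x,\psi_y\rangle=\delta_{u,0}$, and so
\begin{equation}
\sum_{x,y}\langle\psi_x,\psi_y\rangle\,\Lambda(x-y)=\Lambda(0)\qquad\text{for every function }\Lambda.
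\label{eq:toeplitz}
\end{equation}
This is the only property of the control that we need.

For $0\le\lambda\le1$ we choose an operator built on the two extreme environment states (these states are also used for parallel schemes in~\cite{Cross}):
\begin{equation}
h_1=\frac{Nt}2\,\lambda A,\qquad A=|\alpha_1\rangle\langle\alpha_1|-|\alpha_{-1}\rangle\langle\alpha_{-1}|,\qquad\|A\|\le1 .
\end{equation}
Using the overlaps we find $\langle(x-\lambda A)\alpha_x,(y-\lambda A)\alpha_y\rangle=g(x-y)\,[xy-\lambda Q(x,y)]$, where
\begin{equation}
Q=2e^{-q}e^{-qxy}S,\qquad S(x,y)=(x+y)\sinh q(x+y)-\lambda\cosh q(x+y)+\lambda c\cosh q(x-y).
\label{eq:Q}
\end{equation}
In particular $Q(1,y)=(1+y)(1-e^{-2q(1+y)})-\lambda(1-c^2)$. Let $f(u)$ be the value of $xy-\lambda Q$ at $x=1$, $y=1-u$:
\begin{equation}
f(u)=(1-\lambda)(1-u)-\lambda+\lambda^2(1-c^2)+\lambda(2-u)e^{-2q(2-u)},\qquad f(0)=e^{-s}+(1-\lambda)^2(1-e^{-s}).
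\label{eq:f}
\end{equation}
Consider the kernel
\begin{equation}
M(x,y):=f(|x-y|)-xy+\lambda Q(x,y),\qquad x,y\in[-1,1].
\end{equation}
In the next section we prove that $M$ is positive semidefinite for
\begin{equation}
\lambda=1\quad\text{if }s\le\tfrac58,\qquad\qquad\lambda=(2s)^{-1/2}\quad\text{if }\tfrac58<s\le1 .
\label{eq:lambda}
\end{equation}
For these values $f(0)=J(s)$. By the Schur product theorem $g(x-y)M(x,y)$ is positive semidefinite too. Eq.~(\ref{eq:toeplitz}) with $\Lambda(u)=g(u)f(|u|)$ then yields
\begin{equation}
4\|(U_0K_0-h_1U_0)\Psi\|^2=N^2t^2\Big[f(0)-\sum_{x,y}\langle\psi_x,\psi_y\rangle\,g(x-y)M(x,y)\Big]\le N^2t^2J(s).
\label{eq:static}
\end{equation}

For \textbf{$\boldsymbol{s>1}$} we treat the excess noise with a quadrature, as in~\cite{BE,KM}. We add an uncoupled vacuum mode and write $\sigma a=\sigma_1a_1+\sigma_2a_2$, where $a_1,a_2$ are orthogonal modes, $\sigma_1=1/(Nt)$ and $\sigma_2=\sqrt{s-1}/(Nt)$. Let $h_1$ be the operator above for the mode $a_1$, whose parameter is $s=1$. Let $X_2=a_2+a_2^\dagger$ and $P_2=\frac i2(a_2^\dagger-a_2)$, and define
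\begin{equation}
\chi_0:=(1-\beta)(U_0K_0-h_1U_0)\Psi+\frac\beta{\sigma_2}U_0P_2\Psi,\qquad\beta=\frac{(s-1)J(1)}{1+(s-1)J(1)}.
\label{eq:chi}
\end{equation}
We have $P_2\Psi=\frac i2X_2\Psi$, and $X_2$ commutes with the Hermitian operator $K_0-U_0^\dagger h_1U_0$. The inner product of the two terms of $\chi_0$ is therefore purely imaginary. With Eq.~(\ref{eq:static}) we obtain
\begin{equation}
4\|\chi_0\|^2\le N^2t^2\left[(1-\beta)^2J(1)+\frac{\beta^2}{s-1}\right]=N^2t^2J(s).
\label{eq:chi0}
\end{equation}
Since $J\le1$, this also shows that $\beta/\sigma_2\le Nt$. For $s\le1$ we set $\beta=0$ and omit the second term of $\chi_0$.

We now return to the \textbf{true dynamics}. We use Eq.~(\ref{eq:var}) with $h=(1-\beta)h_1-\beta P_2/\sigma_2$. Let $\chi$ be defined by Eq.~(\ref{eq:chi}) with $U,K$ in place of $U_0,K_0$. Eq.~(\ref{eq:quad}) gives $\|(UK-hU)\Psi-\chi\|\le Nt\varepsilon/2$, where $\varepsilon=\varepsilon(t)$.

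The true and reference Hamiltonians differ by $W=\sigma H[(r-1)a^\dagger+(\bar r-1)a]$. The reference evolution shifts $a$ by $-i\sigma\int U_0^\dagger HU_0\,\mathrm d\tau$, whose norm is at most $\sqrt s/2$. Let $\phi$ be obtained from one of the unit vectors $\Psi$, $X_2\Psi$ by the reference evolution up to a time $\tau\le t$, possibly with one insertion of $2H/N$. Then $\|a\phi\|\le1+\sqrt s/2$ and $\|a^\dagger\phi\|\le2+\sqrt s/2$. Hence $t\|W\phi\|\le\delta:=\varepsilon\sqrt s\,(3+\sqrt s)/2$. We apply Duhamel's formula to $U$ and to the integrand of $UK=\int_0^tUU(\tau)^\dagger HU(\tau)\,\mathrm d\tau$, keeping the reference evolution to the right of $W$. It gives
\begin{equation}
\|(U-U_0)\Psi\|\le\delta,\qquad\|(U-U_0)P_2\Psi\|\le\frac\delta2,\qquad\|(UK-U_0K_0)\Psi\|\le\frac{Nt\delta}2 .
\end{equation}
As $\|h_1\|\le Nt/2$, we get $\|\chi-\chi_0\|\le3Nt\delta/2$. Thus $\sqrt F\le Nt(\sqrt{J(s)}+3\delta+\varepsilon)$, and $3\delta+\varepsilon\le4(1+s)\varepsilon$ gives Eq.~(\ref{eq:single}).\\

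\textbf{Positivity of the kernel.} We show that for $0<s\le1$ and $0\le\lambda\le1$ the kernel $M$ is positive semidefinite whenever
\begin{equation}
1-\lambda+\lambda(1-s)e^{-s}\ge\lambda\,b(s),
\label{eq:cond}
\end{equation}
where $b=b_1+b_2$ and
\begin{equation}
b_1(s)=\frac{s^2}{\pi^2}\,e^{-s/2}\left(3-\frac s2+\frac{s^2}8\right),\qquad b_2(s)=\frac{s^2}3\,e^{-s/4}\left(1-\frac s{24}\right).
\end{equation}

Take real weights $z_i$ at points $x_i\in[-1,1]$. By construction $M(1,y)=0$, and $M(x,y)=M(y,x)=M(-x,-y)$. So $M$ vanishes on the boundary of the square, and we can add weights at $\pm1$ without changing the quadratic form. We choose them so that $\sum_iz_i=\sum_iz_ix_i=0$. The step function $\Phi(x)=\sum_{x_i\le x}z_i$ then vanishes outside $[-1,1]$ and has zero integral. We write $\|\Phi\|$ for its $L^2$ norm. The term $xy$ does not contribute, and summation by parts gives
\begin{equation}
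\sum_{i,j}z_iz_jM(x_i,x_j)=-2f'(0)\|\Phi\|^2+\lambda\iint\varphi(|x-y|)\Phi(x)\Phi(y)\,\mathrm dx\,\mathrm dy+\lambda\sum_{i,j}z_iz_jQ(x_i,x_j).
\label{eq:form}
\end{equation}
Here $-f''=\lambda\varphi$, with $\varphi(u)=p\,[2-p(2-u)]\,e^{-p(2-u)}$ and $p=s/2$. The left side of Eq.~(\ref{eq:cond}) equals $-f'(0)$. It is therefore enough to bound the double integral below by $-2b_1\|\Phi\|^2$, and the last sum by $-2b_2\|\Phi\|^2$.

Let us consider \textbf{the double integral}. On $[0,2]$ we have
\begin{equation}
\varphi'(u)=p^2[3-p(2-u)]e^{-p(2-u)}>0,\qquad\varphi''(u)=p^3[4-p(2-u)]e^{-p(2-u)}>0 .
\end{equation}
We expand $\varphi(|u|)$ on $[-2,2]$ in cosines. The constant term drops out, and the integral equals $\sum_{n\ge1}A_n|\hat\Phi_n|^2$, where $\hat\Phi_n=\int e^{in\pi x/2}\Phi(x)\,\mathrm dx$ and
\begin{equation}
A_n=\int_0^2\varphi(u)\cos\frac{n\pi u}2\,\mathrm du=-\frac2{n\pi}\int_0^2\varphi'(u)\sin\frac{n\pi u}2\,\mathrm du .
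\end{equation}
For even $n$, another integration by parts gives $A_n=(2/n\pi)^2\int_0^2\varphi''(u)(1-\cos\frac{n\pi u}2)\,\mathrm du\ge0$. For odd $n$, the inequality $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$ gives $A_n\ge A_1$, and $A_1<0$. Parseval's identity on $[-1,1]$ gives $\sum_{n\ge1\,\mathrm{odd}}|\hat\Phi_n|^2=\|\Phi\|^2$. So the integral is at least $A_1\|\Phi\|^2$. Substituting $u=1+w$,
\begin{equation}
-A_1=\frac{8p^2e^{-p}}{\pi^2}\int_{-1}^1\frac\pi4\cos\frac{\pi w}2\,\big[(3-p)\cosh pw+pw\sinh pw\big]\,\mathrm dw .
\end{equation}
The weight $\frac\pi4\cos\frac{\pi w}2$ is a probability density with second moment $1-8/\pi^2<0.19$. For $|z|\le\frac12$ we have $\cosh z\le1+0.511z^2$ and $z\sinh z\le1.043z^2$. The last integral is therefore at most $3-p+p^2/2$, which means $-A_1\le2b_1$.

Let us consider \textbf{the sum containing $\boldsymbol Q$}. We write $S=\sum S_{kl}x^ky^l$ and $e^{-qxy}S=\sum C_{kl}x^ky^l$. The sum equals $2e^{-q}\sum_{k,l}C_{kl}I_kI_l$, where
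\begin{equation}
I_k=\sum_iz_ix_i^k=-\int kx^{k-1}\Phi(x)\,\mathrm dx .
\end{equation}
We have $I_0=I_1=0$. For $k\ge2$ the Cauchy--Schwarz inequality gives $I_k^2\le\frac{2k^2}{2k-1}\|\Phi\|^2\le\frac{4k}3\|\Phi\|^2$. Consequently
\begin{equation}
|I_kI_l|\le\tfrac23(k+l)\|\Phi\|^2,\qquad 2I_2I_4\ge-\tfrac5{12}\left(I_4-\tfrac65I_2\right)^2\ge-\tfrac{32}{105}\|\Phi\|^2\ge-\tfrac13\|\Phi\|^2,
\label{eq:I}
\end{equation}
where we used $\int_{-1}^1(4x^3-\frac{12}5x)^2\,\mathrm dx=\frac{128}{175}$.

Only even total degrees occur in $S$. From Eq.~(\ref{eq:Q}), $S_{00}=-\lambda(1-c)$, and for $k+l=2d\ge2$
\begin{equation}
S_{kl}=\binom{2d}k\frac{q^{2d-1}}{(2d-1)!}\left[1-\frac{\lambda q\,(1-(-1)^kc)}{2d}\right].
\label{eq:S}
\end{equation}
The bracket lies in $[0,1]$, since $q\le\frac14$. We also have $1-c=(1+c)\tanh q\le q(1+c)\le2q$. The relevant coefficients of degree four and six are
\begin{align}
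C_{22}&=S_{22}-qS_{11}+\tfrac12q^2S_{00}=-2q^2+q^3+\lambda\left[q^3(1+c)-(1-c)\left(\tfrac12q^2+\tfrac14q^4\right)\right]\ge-2q^2+q^3,\\
C_{33}&=S_{33}-qS_{22}+\tfrac12q^2S_{11}-\tfrac16q^3S_{00}\ge-q^4+q^3(1-q)\ge0,\\
C_{24}=C_{42}&=S_{42}-qS_{31}+\tfrac12q^2S_{20}\in\left[0,\tfrac12q^3\right].
\end{align}
The last line follows from $0\le S_{42}\le\frac18q^5$, $\frac7{12}q^3\le S_{31}\le\frac23q^3$ and $q(1-q^2)\le S_{20}\le q$.

For the higher degrees, Eq.~(\ref{eq:S}) gives $\sum_{k+l=2d}|C_{kl}|\le m_d$, where
\begin{equation}
m(z)=\sum_{d\ge0}m_dz^d:=e^{qz}\left[2q+2\sqrt z\,\sinh(2q\sqrt z)\right].
\end{equation}
Each $m_d$ is a polynomial in $q$ with non-negative coefficients and is divisible by $q^d$. At $q=\frac14$ we have $m_1=\frac98$, $m_2=\frac{59}{192}$, $m_3=\frac{167}{3840}$ and
\begin{equation}
m'(1)=e^{1/4}\left(\tfrac18+\tfrac32\sinh\tfrac12+\tfrac12\cosh\tfrac12\right)<1.88811,
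\end{equation}
so that $\sum_{d\ge4}d\,m_d<0.0181$. For all $q\le\frac14$ it follows that $\frac23\sum_{d\ge4}d\,m_d\le\frac23(4q)^4\cdot0.0181\le3.1q^4$. Collecting the terms with Eq.~(\ref{eq:I}),
\begin{equation}
\sum_{k,l}C_{kl}I_kI_l\ge-2\|\Phi\|^2\left[\tfrac43(2q^2-q^3)+\tfrac1{12}q^3+3.1q^4\right]\ge-2\|\Phi\|^2\cdot\tfrac83q^2\left(1-\tfrac q6\right).
\end{equation}
After multiplication by $2e^{-q}$ the right side is $-2b_2\|\Phi\|^2$. This proves that Eq.~(\ref{eq:cond}) is sufficient.

It remains to check \textbf{the values of $\boldsymbol\lambda$} in Eq.~(\ref{eq:lambda}). The functions $b_1(s)/s$ and $b_2(s)/s$ increase on $(0,1]$, as their logarithmic derivatives are at least $1-\frac12-\frac15$ and $1-\frac14-\frac1{23}$. We have $b(\frac58)<0.188$ and $b(1)<0.411$. For $s\le\frac58$ and $\lambda=1$, Eq.~(\ref{eq:cond}) holds because $(1-s)e^{-s}\ge\frac38e^{-5/8}>0.2$.

For $s=1-y\in[\frac12,1]$ and $\lambda=(2s)^{-1/2}$, Eq.~(\ref{eq:cond}) reads $\sqrt{2s}-1+(1-s)e^{-s}\ge b(s)$. By concavity $\sqrt{2s}-1\ge(\sqrt2-1)(1-2y)$. Also $(1-s)e^{-s}\ge y(1+y)/e$ and $b(s)\le0.411(1-y)$. The difference of the two sides is thus at least $0.0032-0.0496y+0.3678y^2$, which is positive because its discriminant is negative. The proof of Eq.~(\ref{eq:single}) is complete.\\

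\textbf{Frequency estimation.} As in~\cite{Zeno}, a total time $T$ is divided into experiments, each with a fresh environment. The duration and design of an experiment are fixed when it starts, and may depend on all earlier outcomes. Only classical information passes from one experiment to the next. Let $F_T$ be the supremum of the Fisher information of the whole record. By the chain rule for the Fisher information,
\begin{equation}
F_T\le T\sup_{0<t\le T}\frac{F(t)}t .
\label{eq:chain}
\end{equation}
The optimisation over $t$ rests on the inequality
\begin{equation}
\sqrt s\,J(s)\le\frac1{\sqrt{2e}}\qquad\text{for all }s>0,\text{ with equality only at }s=\tfrac12 .
\label{eq:rate}
\end{equation}
For $s\le\frac58$ this is the maximum of $\sqrt s\,e^{-s}$. For $\frac58<s\le1$ we put $d=\sqrt{2s}-1\le\sqrt2-1$. Since $(e^s-1)/s\le e-1$ and $\ln(1+d)\le d-d^2/2+d^3/3$,
\begin{equation}
e^sJ(s)=1+d^2\,\frac{e^s-1}{2s}\le1+0.86\,d^2<1+d^2-\frac{d^3}3\le\exp\left[d+\frac{d^2}2-\ln(1+d)\right]=\frac{e^s}{\sqrt{2es}} .
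\end{equation}
For $s>1$ we use $1/J(1)>2.369>1+e/2$, which gives $1/J(s)>s+e/2\ge\sqrt{2es}$.

Let us consider \textbf{static dephasing}. Here $\varepsilon=0$, and Eqs.~(\ref{eq:single}), (\ref{eq:chain}) and (\ref{eq:rate}) give, for every $N$ and $T$,
\begin{equation}
F_T\le\frac{NT}{\sigma\sqrt{2e}} .
\label{eq:exact}
\end{equation}
By Eq.~(\ref{eq:GHZ}), the GHZ state attains equality whenever $T$ is a multiple of $t_*$. Moreover, $F(t)=N^2t^2e^{-s}$ exactly for all $s\le\frac58$.

Let us discuss \textbf{general non-Markovian dephasing}. We assume only that the spectrum $\mu$ has a non-zero absolutely continuous part. This includes Ornstein--Uhlenbeck noise and Ohmic, sub-Ohmic and super-Ohmic baths of finite variance, at any temperature. We prove that for fixed $T$ and $\kappa:=N\sigma\to\infty$
\begin{equation}
F_T=\big(1+o(1)\big)\,\frac{NT}{\sigma\sqrt{2e}} .
\label{eq:main}
\end{equation}
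In particular,
\begin{equation}
F_T^{loc}=\big(1+o(1)\big)\,N^{\frac32}\frac T{\gamma\sqrt{2e}}\qquad\mathrm{and}\qquad F_T^{col}=\big(1+o(1)\big)\,N\frac T{\gamma\sqrt{2e}} .
\end{equation}
The lower bound follows from Eq.~(\ref{eq:GHZ}) by dividing $T$ into $\lceil T/t_*\rceil$ equal GHZ experiments, for which $s\to\frac12$.

For the upper bound we must also exclude long experiments, where Eq.~(\ref{eq:single}) is not useful. By assumption there is a set $E\subset[-\Omega,\Omega]$ of positive Lebesgue measure on which the density of $\mu$ is bounded below. The Remez inequality~\cite{Remez} states that a real polynomial of degree at most $n$, bounded by $1$ on a measurable subset $E'$ of an interval $I$, is bounded by $(4|I|/|E'|)^n$ on $I$. By Chebyshev's inequality, any real polynomial $\Pi$ satisfies $\Pi^2\le2|E|^{-1}\int_E\Pi^2\,\mathrm d\nu$ on at least half of $E$. Hence there is a constant $C\ge2$, depending only on $\mu$, such that
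\begin{equation}
|\Pi(0)|\le C^n\left(\int_{[-\Omega,\Omega]}\Pi^2\,\mathrm d\mu\right)^{1/2}\qquad\text{whenever }\deg\Pi<n .
\end{equation}
By the Riesz representation theorem there is a real function $u$, supported in $[-\Omega,\Omega]$, with $\|u\|_{L^2(\mu)}\le C^n$ and $\int u\,\Pi\,\mathrm d\mu=\Pi(0)$ for all such $\Pi$. Taylor's formula then gives $|1-\int u\,e^{i\nu\tau}\mathrm d\mu|\le(C\Omega\tau)^n/n!$. We insert $h=-P(\xi)$ with $\xi=\mathbf n\otimes u/\sigma$ into Eqs.~(\ref{eq:var}) and (\ref{eq:quad}). For every $n\ge1$ we obtain
\begin{equation}
R(t):=\left(\frac{\sigma F(t)}{Nt}\right)^{1/2}\le\frac{C^n}{\sqrt{\kappa t}}+\sqrt{\kappa t}\;\frac{(C\Omega t)^n}{n!} .
\label{eq:long}
\end{equation}

We fix $\ell$ with $C/\sqrt\ell<(2e)^{-1/4}$ and split the interrogation times into three ranges.
\begin{itemize}
\item For $t\le\ell/\kappa$, Eqs.~(\ref{eq:single}) and (\ref{eq:rate}) give $R\le(2e)^{-1/4}+4\sqrt\ell\,(1+\ell^2)\,\varepsilon(\ell/\kappa)$.
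\item For $\ell/\kappa\le t\le\kappa^{-1/2}$, Eq.~(\ref{eq:long}) with $n=1$ gives $R\le C/\sqrt\ell+C\Omega\kappa^{-1/4}$.
\item For $\kappa^{-1/2}\le t\le T$ we take $n=\lfloor\ln\kappa/(8\ln C)\rfloor$. Then $R\le\kappa^{-1/8}+\sqrt T\,C^{4(n+1)}(C\Omega T)^n/n!$, which tends to $0$.
\end{itemize}
Therefore $\sup_{t\le T}R(t)\le(2e)^{-1/4}+o(1)$, and Eq.~(\ref{eq:chain}) gives Eq.~(\ref{eq:main}).\\

\textbf{Summary and comments.} We note that without control the channel depends on $r$ only through $v(t)$ of Eq.~(\ref{eq:GHZ}), up to a unitary independent of $\omega$. It is thus a static channel, and $F\le N^2t^2J(v(t))$ for every initial state, with equality for the GHZ state when $v(t)\le\frac58$. Every single-atom dephasing channel is of this form, with $v=2N\gamma(t)$. Hence for uncontrolled local dephasing the constant $1/\sqrt{2e}$ holds for non-Gaussian environments as well, provided that $\gamma(t)\sim\gamma^2t^2/2$ at short times and $\gamma(t)$ is continuous and positive on $(0,T]$. Indeed, Eq.~(\ref{eq:rate}) covers short times, and $J(v)\le1/v$ gives $F/t=O(N)$ at all other times. The optimality of the GHZ state in an interval of weak local noise, for parallel schemes, is already contained in~\cite{Cross}. What is added here is the bound for arbitrary control and for all interrogation times. We do not claim that $J(s)$ is attained for $s>\frac58$.

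In~\cite{RPV} twisted spin states are reported, on the basis of a Holstein--Primakoff calculation, to outperform the GHZ state by a constant factor under collective dephasing. For the stationary noise considered here, Eq.~(\ref{eq:main}) excludes such a gain in the exact dynamics.

The static bound also has a Bayesian reading. For a noiseless experiment with a Gaussian prior of variance $\sigma^2$ on $\omega$, the minimal mean squared error is $\sigma^2(1-\sigma^2F)$, where $F$ is the Fisher information under static collective dephasing~\cite{MFD}. The GHZ state is therefore optimal among all adaptive strategies when $(N\sigma t)^2\le\frac58$. Adaptivity is known to be useless for a uniform prior on a phase~\cite{vanDam}, but it can help for other priors~\cite{LdW}.

Some condition on the spectrum is necessary in Eq.~(\ref{eq:main}). For noise at a single frequency $\nu_0$ we have $v(2\pi/\nu_0)=0$, and the Heisenberg scaling returns. The fresh environment is also essential, since noise correlations between experiments lead to different limits~\cite{Kaufmann}. We have not considered experiments whose duration is decided while they are running.

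Here we have shown that the Zeno limit of the Fisher information is $N^{3/2}T/(\gamma\sqrt{2e})$ for local dephasing and $NT/(\gamma\sqrt{2e})$ for collective dephasing. This lowers the upper bounds of~\cite{Zeno} by the factor $\sqrt{e/2}$ to values that are attained, and extends them to arbitrary control within each experiment.

\end{document}
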